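\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\C{{\mathfrak C}}
\def\D{{\cal E}}
\def\F{{\cal F}}
\def\E{{\mathbf E}}
\def\Pg{{\mathbf P}}
\def\Eo{{\mathbb E}}
\def\Po{{\mathbb P}}
\def\Erw{{\mathrm E}_\omega}
\def\Prw{{\mathrm P}_\omega}
\def\eps{\varepsilon}
\def\qed{\hfill\rule{.2cm}{.2cm}}

\begin{document}

\title{A short proof of the phase transition for the random walk
attracted by percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the nearest-neighbor random walk on $\Z^d$ that chooses its next
position~$y$ with weight $e^{\beta|\C(y)|}$, where $\C(y)$ is the cluster
of~$y$ in subcritical site percolation. Popov and Vachkovskaia showed that
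this walk is diffusive when~$\beta$ is small and subdiffusive when~$\beta$
is large. We give a short proof of their theorem, with explicit constants.
For small~$\beta$ it consists of two energy estimates, averaged over the
starting point. For large~$\beta$ it consists of finding a single trap.
\end{abstract}

\section{Introduction and results}
Let $d\ge1$ and $p\in(0,1)$. Declare each site $x\in\Z^d$ open
($\omega(x)=1$) with probability~$p$ and closed ($\omega(x)=0$) otherwise,
independently of the other sites. We write $x\sim y$ for nearest neighbors
and $\|\cdot\|$ for the $L_\infty$ norm. The cluster $\C(x)$ of an open site
is its connected component in the set of open sites, and the cluster of a
closed site is empty. We fix once and for all a value of~$p$ below the
critical probability $p_{cr}$ (which equals~$1$ when $d=1$), so a.s.\ every
cluster is finite.

Given~$\omega$ and $\beta>0$, let $\xi(t)$, $t=0,1,2,\ldots$, be the Markov
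chain on~$\Z^d$ with transition probabilities
\[
P^\omega_{xy}=\frac{e^{\beta|\C(y)|}}{\sum_{z\sim x}e^{\beta|\C(z)|}},
\qquad y\sim x.
\]
The law of~$\omega$ is~$\Po$, the quenched law of the walk started at~$x$
is~$\Prw^x$, and the annealed (joint) law is~$\Pg^x$. The corresponding
expectations are $\Eo$, $\Erw^x$ and~$\E^x$. Put
\[
M(t)=\max_{0\le s\le t}\|\xi(s)\|.
\]
The purpose of this note is to give a simple proof of the following result
of Popov and Vachkovskaia~\cite{PV}.

\begin{theo}
\label{main}
For every $d\ge1$ and $p\in(0,p_{cr})$ there are constants
$0<\beta_0\le\beta_1<\infty$ with the following properties.
\begin{itemize}
\item[(i)] If $0<\beta<\beta_0$, then
\[
\lim_{t\to\infty}\frac{\log M(t)}{\log t}=\frac12,\quad\Pg^0\mbox{-a.s.}
\]
\item[(ii)] If $\beta>\beta_1$, then
\[
\limsup_{t\to\infty}\frac{\log M(t)}{\log t}<\frac12,\quad\Pg^0\mbox{-a.s.}
\]
\end{itemize}
\end{theo}

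We obtain $\beta_0=c_1/4$, where~$c_1$ is the constant in~(\ref{exp}) below,
and $\beta_1=4\log(1/p)$. In fact we show that, for every $\beta>0$,
\begin{equation}
\label{quant}
\limsup_{t\to\infty}\frac{\log M(t)}{\log t}\le\frac{2\log(1/p)}{\beta},
\quad\Pg^0\mbox{-a.s.}
\end{equation}
Apart from basic probability, the proof uses two outside facts: the
exponential tail of the subcritical cluster size, and Dirichlet's principle
for finite networks.

In~\cite{PV}, the lower bound in~(i) comes from the spectral gap of a
continuous-time chain in a box. The gap is estimated by canonical paths,
which requires decoupling the weights along every line of the box and
applying Nagaev's inequality~\cite{N}. The upper bound comes from Carne's
inequality~\cite{C}. Diffusive behavior has since been studied for general
conductances under moment conditions, by means of Moser iteration and heat
kernel bounds; see e.g.~\cite{ADS,Bi,KN}. None of this is needed here.
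Since the statement is annealed, it suffices to estimate exit times on
average over the starting point, and for such averages an $\ell^2$ bound
and a capacity bound are enough. The tools themselves are standard: see
e.g.~\cite{FM} for averaging over the starting point in a conductance model,
and~\cite{LLM} for bounds on hitting times by capacities.

For~(ii) we keep the trapping mechanism of~\cite{PV}: an open path of
logarithmic length holds the walk for a polynomial time. In~\cite{PV} the
environment is generated cluster by cluster along the trajectory, with the
holes of the explored region filled in at every stage. We reveal it in
deterministic boxes instead. A similar search for traps outside growing
boxes appears in Boukhadra's work~\cite{Bo} on i.i.d.\ conductances. In the
present model one step of the walk can depend on distant sites, so we stop
the walk as soon as a neighboring cluster touches the boundary of the box.
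Finally, we mention that Comets and Simenhaus~\cite{CS} computed exact
exponents for a related walk which is delayed on the clusters. Their
process is a time change of a walk independent of~$\omega$, which is not
the case for~$\xi$.

\section{Proof of Theorem~\ref{main}}
The fact we need from percolation is that, for $p<p_{cr}$, there is
$c_1=c_1(d,p)>0$ such that
\begin{equation}
\label{exp}
\Eo\, e^{c_1|\C(0)|}<\infty
\end{equation}
(see~\cite{Men,Gr}, and~\cite{AV} for a treatment that includes site
percolation). Since $\Po[|\C(0)|\ge N]\ge p^N$, we have $c_1\le\log(1/p)$.
Thus $\beta_0=c_1/4$ and $\beta_1=4\log(1/p)$ satisfy $\beta_0\le\beta_1$.

For $n\ge1$ let
\[
\Lambda_n=\{x\in\Z^d:\|x\|<n\},\qquad T_n=\min\{t:\xi(t)\notin\Lambda_n\}.
\]
The chain is irreducible and $\Lambda_n$ is finite, so $T_n$ has finite
quenched mean. The letter~$C$ denotes finite constants that do not depend
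on~$n$ or~$t$. We first reduce the theorem to bounds on exit times.

\begin{lm}
\label{l_BC}
\begin{itemize}
\item[(a)] If $\E^0T_n\le Cn^2$ for all~$n$, then
$\liminf_{t\to\infty}\frac{\log M(t)}{\log t}\ge\frac12$, $\Pg^0$-a.s.
\item[(b)] If $\gamma>0$ and $\Pg^0[T_{3n}\le t]\le Ctn^{-\gamma}$ for all
large~$n$ and all integers $t\ge1$, then
$\limsup_{t\to\infty}\frac{\log M(t)}{\log t}\le\frac1\gamma$, $\Pg^0$-a.s.
\end{itemize}
\end{lm}

\noindent
{\it Proof of Lemma~\ref{l_BC}.}
Let $\eps>0$ be small. The event $\{T_n>n^{2+\eps}\}$ in case~(a), and the
event $\{T_{3n}\le n^{\gamma-\eps}\}$ in case~(b), has probability at most
$Cn^{-\eps}$. By the Borel--Cantelli lemma, a.s.\ for all large~$n$ of the
form~$2^j$ we have $M(n^{2+\eps})\ge n$, respectively
$M(n^{\gamma-\eps})<3n$. As $M$ is nondecreasing, this gives
$M(t)\ge\frac12t^{1/(2+\eps)}$, respectively $M(t)\le6t^{1/(\gamma-\eps)}$,
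for all large~$t$. Let $\eps\to0$.
\qed

\medskip
\noindent
{\it Proof of part (i).}
For $x\sim y$ put
\[
a(x,y)=e^{\beta|\C(x)|+\beta|\C(y)|}\ge1,\qquad
\pi(x)=\sum_{z\sim x}a(x,z)\ge1.
\]
Then $P^\omega_{xy}=a(x,y)/\pi(x)$, so $\pi$ is a reversible, hence
invariant, measure. For $\beta<c_1/4$, the Cauchy--Schwarz inequality
and~(\ref{exp}) give
\begin{equation}
\label{moment}
\Eo\,\pi(0)^2\le(2d)^2\,\Eo\, e^{4\beta|\C(0)|}<\infty.
\end{equation}
The energy of a finitely supported function~$f$ is
\[
\D(f)=\sum_{\{x,y\}:\,x\sim y}a(x,y)\big(f(x)-f(y)\big)^2
=\sum_x f(x)\sum_{y\sim x}a(x,y)\big(f(x)-f(y)\big).
\]

A walk started at $x\in\Lambda_n$ cannot leave~$\Lambda_{2n}$ before it is
at distance~$n$ from~$x$, and has left by the time it is at distance~$3n$.
By translation invariance of~$\Po$,
\begin{equation}
\label{shift}
\E^0T_n\le\E^xT_{2n}\quad\mbox{and}\quad
\Pg^0[T_{3n}\le t]\le\Pg^x[T_{2n}\le t]
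\qquad\mbox{for all }x\in\Lambda_n.
\end{equation}
We will average these inequalities over~$x$, using
$|\Lambda_{2n}|\le3^d|\Lambda_n|$.

\begin{lm}
\label{l_fast}
If $\beta<\beta_0$, then $\E^0T_n\le Cn^2$ for all $n\ge1$.
\end{lm}

\noindent
{\it Proof of Lemma~\ref{l_fast}.}
Let $u(x)=\Erw^xT_{2n}$, which vanishes outside~$\Lambda_{2n}$.
Conditioning on the first step gives
$\sum_{y\sim x}a(x,y)(u(x)-u(y))=\pi(x)$ for $x\in\Lambda_{2n}$. Hence
$\D(u)=\sum_{x\in\Lambda_{2n}}\pi(x)u(x)$.

Let $e_1$ be the first coordinate vector. For $x\in\Lambda_{2n}$ we have
$u(x+4ne_1)=0$, so by the Cauchy--Schwarz inequality
\[
u(x)^2\le4n\sum_{j=1}^{4n}\big(u(x+je_1)-u(x+(j-1)e_1)\big)^2.
\]
Sum this over $x\in\Lambda_{2n}$. Every edge appears at most~$4n$ times and
$a\ge1$, so
\[
\sum_xu(x)^2\le16n^2\D(u)
\le16n^2\Big(\sum_{x\in\Lambda_{2n}}\pi(x)^2\Big)^{1/2}
\Big(\sum_xu(x)^2\Big)^{1/2}.
\]
Thus $\sum_xu(x)^2\le256\,n^4\sum_{x\in\Lambda_{2n}}\pi(x)^2$.
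By~(\ref{shift}) and Jensen's inequality,
\[
|\Lambda_n|\,(\E^0T_n)^2\le\sum_{x\in\Lambda_n}\Eo\,u(x)^2
\le256\,n^4\,|\Lambda_{2n}|\,\Eo\,\pi(0)^2,
\]
and the lemma follows from~(\ref{moment}).
\qed

\begin{lm}
\label{l_slow}
If $\beta<\beta_0$, then $\Pg^0[T_{3n}\le t]\le Ctn^{-2}$ for all integers
$n,t\ge1$.
\end{lm}

\noindent
{\it Proof of Lemma~\ref{l_slow}.}
For $y\in\Lambda_n$, let $q(y)$ be the $\Prw^y$-probability that the walk
leaves~$\Lambda_{2n}$ before returning to~$\Lambda_n$. Dirichlet's principle
(see e.g.\ Chapter~2 of~\cite{LP}) states that the effective conductance
$\sum_{y\in\Lambda_n}\pi(y)q(y)$ is the minimum of~$\D(f)$ over all~$f$ equal
to~$1$ on~$\Lambda_n$ and to~$0$ outside~$\Lambda_{2n}$. The function
$f(x)=\min\{1,(2-\|x\|/n)^+\}$ is of this kind, and it changes by at
most~$1/n$ across an edge. Therefore
\begin{equation}
\label{cap}
\sum_{y\in\Lambda_n}\pi(y)q(y)\le n^{-2}\sum_{x\in\Lambda_{2n}}\pi(x).
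\end{equation}
For $x\in\Lambda_n$, considering the last visit to~$\Lambda_n$
before~$T_{2n}$, we get
\[
\Prw^x[T_{2n}\le t]\le\sum_{s=0}^{t-1}\sum_{y\in\Lambda_n}
\Prw^x[\xi(s)=y]\,q(y).
\]
Since $\pi\ge1$ and $\pi$ is invariant, $\sum_x\Prw^x[\xi(s)=y]\le\pi(y)$.
So the sum of $\Prw^x[T_{2n}\le t]$ over $x\in\Lambda_n$ is at most~$t$
times the left-hand side of~(\ref{cap}). Taking expectations and
using~(\ref{shift}), we obtain
\[
|\Lambda_n|\,\Pg^0[T_{3n}\le t]\le tn^{-2}\,|\Lambda_{2n}|\,\Eo\,\pi(0),
\]
and the lemma follows from~(\ref{moment}).
\qed

\medskip
Part~(i) now follows from Lemma~\ref{l_BC}, with $\gamma=2$.

\medskip
\noindent
{\it Proof of part (ii).}
Let $k\ge2$ be an integer, and let~$S$ be the first time at which the walk
has a neighbor whose cluster contains at least~$2k$ sites.

\begin{lm}
\label{l_trap}
For all $n\ge1$ we have
$\Pg^0[S\ge T_n]\le(1-p^{2k})^{\lfloor n/(2k)\rfloor}$.
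\end{lm}

\noindent
{\it Proof of Lemma~\ref{l_trap}.}
Construct the walk from i.i.d.\ uniform variables $U=(U_0,U_1,\ldots)$,
independent of~$\omega$, so that $\xi(s+1)$ is a fixed function of $U_s$,
$\xi(s)$ and the cluster sizes at the neighbors of~$\xi(s)$. Let~$\F_r$ be
the $\sigma$-algebra generated by~$U$ and $(\omega(x),\,x\in\Lambda_r)$.

Fix $r\ge1$. Say that $x\in\Lambda_r$ {\it sees\/} a site~$z$ with $\|z\|=r$
if there is a path $x\sim x_1\sim\cdots\sim x_m=z$, $m\ge1$, in which
$x_1,\ldots,x_{m-1}$ are open sites of~$\Lambda_r$. This relation depends
only on the environment in~$\Lambda_r$. Let~$\sigma_r$ be the first time at
which the walk sees some such site. Then $\sigma_r<T_r$, because
$\xi(T_r-1)$ sees $\xi(T_r)$.

If $x\in\Lambda_r$ sees no site, then its neighbors, their clusters, and all
sites adjacent to these clusters lie in~$\Lambda_r$. So every step before
time~$\sigma_r$ is determined by~$U$ and the environment in~$\Lambda_r$,
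and $\xi(\sigma_r)$ is $\F_r$-measurable.

Choose, by a fixed rule, a site~$z$ seen by~$\xi(\sigma_r)$ and a vector
$e\sim0$ with $\|z+e\|=r+1$. The segment
\[
L_r=\{z,\ z+e,\ \ldots,\ z+(2k-1)e\}
\]
is $\F_r$-measurable and lies in $\Lambda_{r+2k}\setminus\Lambda_r$. Hence
the event~$A_r$ that all sites of~$L_r$ are open satisfies
\[
A_r\in\F_{r+2k},\qquad\Pg^0[A_r\mid\F_r]=p^{2k}.
\]
On~$A_r$, the path by which $\xi(\sigma_r)$ sees~$z$ shows that~$L_r$ is
contained in the cluster of a neighbor of~$\xi(\sigma_r)$, and so
$S\le\sigma_r<T_r$. Thus, if $S\ge T_n$, then $A_r$ fails for every multiple
$r$ of~$2k$ in $[1,n]$. Successive conditioning gives the lemma.
\qed

\medskip
Next we check that the walk is trapped after time~$S$. Fix~$\omega$. Some
neighbor of~$\xi(S)$ has weight at least $e^{2\beta k}$, so the next step
goes to a site whose cluster has fewer than~$k$ sites with probability at
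most $2de^{\beta k}/e^{2\beta k}=2de^{-\beta k}$. A site of a cluster with at
least $k\ge2$ sites has a neighbor in that cluster, of weight at least
$e^{\beta k}$, while its neighbors outside the cluster are closed and have
weight~$1$. So each step leaves such a cluster with probability at most
$2de^{-\beta k}$. By the strong Markov property, on $\{S<\infty\}$ the sites
$\xi(S+1),\ldots,\xi(S+t)$ all belong to one cluster, except with conditional
probability at most $2dte^{-\beta k}$.

Suppose that they do, that $S<T_n$, and that every cluster meeting
$\Lambda_{n+1}$ has at most~$n$ sites. Then $\|\xi(s)\|\le n$ for
$s\le S+1$, hence $\|\xi(s)\|\le2n$ for $s\le S+t$, and so $T_{3n}>t$. By
Lemma~\ref{l_trap},
\begin{equation}
\label{three}
\Pg^0[T_{3n}\le t]\le2dte^{-\beta k}+(1-p^{2k})^{\lfloor n/(2k)\rfloor}
+|\Lambda_{n+1}|\,\Po[|\C(0)|>n].
\end{equation}

Take any $\gamma>0$ such that $\theta:=2\gamma\beta^{-1}\log(1/p)<1$, and
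for large~$n$ let $k=\lceil\gamma\beta^{-1}\log n\rceil$. The first term on
the right of~(\ref{three}) is at most $2dtn^{-\gamma}$. Since
$p^{2k}\ge p^2n^{-\theta}$, the second is at most
$\exp(-p^2n^{-\theta}\lfloor n/(2k)\rfloor)$, which decays faster than any
power of~$n$. So does the third, by~(\ref{exp}). Therefore
Lemma~\ref{l_BC}(b) applies. Letting $\gamma$ increase to
$\beta/(2\log(1/p))$, we get~(\ref{quant}). The right-hand side
of~(\ref{quant}) is less than~$1/2$ when $\beta>4\log(1/p)$, so part~(ii)
holds and Theorem~\ref{main} is proved.
\qed

\begin{rmk}
The proof of part~(i) applies to any stationary field of nearest-neighbor
conductances with $a\ge1$ and $\Eo\,\pi(0)^2<\infty$. It uses neither
independence nor ergodicity.
\end{rmk}

\begin{rmk}
The constant~$\beta_1$ has to depend on~$p$ as well as on~$d$. Indeed, at
most $(2d)^{2N}$ connected sets of~$N$ sites contain the origin, so for
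small~$p$ the bound~(\ref{exp}) holds for every positive
$c_1<\log(1/(4d^2p))$. Hence $\beta_0$ can be taken to tend to infinity as
$p\to0$.
\end{rmk}

\end{document}
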